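\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Sz}{Sz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Shrinking and reflexive associated spaces]{A short construction of
shrinking and reflexive associated spaces for Schauder frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Banach spaces; Schauder frames; Associated spaces}
\subjclass[2020]{Primary 46B15, Secondary 46B10, 46B20}

\begin{document}

\begin{abstract}
We give a short elementary proof of the theorem of Beanland, Freeman and
Liu which characterizes the Schauder frames that have a shrinking
associated basis and those that have a reflexive associated space. One
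explicit norm settles both cases. It provides every shrinking frame for
$X$ with a shrinking associated basis in a space $X\oplus_2 N$, where $N$
is a subspace of an $\ell_2$-sum of finite dimensional spaces. This space
is reflexive whenever $X$ is, and it has the same Szlenk index as $X$.
\end{abstract}
\maketitle

\section{Introduction}

A frame for a Hilbert space, in the sense of Duffin and Schaeffer
\cite{DS}, expands every vector in a series whose coefficients need not be
unique. Han and Larson \cite{HL} showed that this redundancy can be removed
by enlarging the space: each frame is the image of a Riesz basis under an
orthogonal projection. For Banach spaces, the corresponding objects are
Schauder frames and their associated bases \cite{CDOSZ}. Throughout, $X$ is
a separable infinite dimensional Banach space, real or complex.

\begin{defn}
For $(x_i,f_i)_{i=1}^\infty\subset X\times X^*$, put
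$$R_nx=\sum_{i=1}^n f_i(x)x_i\qquad(x\in X,\ n\geq0).$$
The sequence is a {\em Schauder frame} for $X$ if $R_nx\to x$ for every
$x\in X$. Such a frame is {\em shrinking} if $\|x^*\circ(\Id-R_n)\|\to0$
for every $x^*\in X^*$, and {\em boundedly complete} if the series
$\sum x^{**}(f_i)x_i$ is norm convergent for every $x^{**}\in X^{**}$.
\end{defn}

\begin{defn}
A basis $(z_i)_{i=1}^\infty$ of a Banach space $Z$, with coordinate
functionals $(z_i^*)_{i=1}^\infty$, is {\em associated} to the frame
$(x_i,f_i)_{i=1}^\infty$ if the formulas
$$Tx=\sum_{i=1}^\infty f_i(x)z_i\qquad\text{and}\qquad
Sz=\sum_{i=1}^\infty z_i^*(z)x_i$$
define bounded operators $T:X\to Z$ and $S:Z\to X$. In this case $Z$ is an
{\em associated space}, and $ST=\Id$.
\end{defn}

Every Schauder frame has an associated space \cite{CDOSZ}, by a
construction that goes back to Pe\l czy\'nski \cite{P}. Carando and
Lassalle \cite{CL} and Liu \cite{L} developed the duality theory of frames,
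and Beanland, Freeman and Liu then determined when the associated space can
be taken to have a shrinking basis or to be reflexive. Our purpose is to
give a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.5]{BFL}}]\label{T:main}
The following hold for every Schauder frame for $X$.
\begin{enumerate}
\item[(a)] The frame is shrinking if and only if some associated basis is
shrinking.
\item[(b)] The frame is shrinking and boundedly complete if and only if
some associated space is reflexive.
\end{enumerate}
\end{thm}

The proof in \cite{BFL} passes through the Szlenk index, Tsirelson spaces,
weakly null trees and an infinite game. Beanland and Freeman \cite{BF}
later found an explicit norm for (a), which they verify by a case analysis
of block sequences. In their space the kernel of $S$ contains $c_0$ unless
it is finite dimensional, so their construction does not give (b). For
unconditional frames, Freeman, Hu, Liu and Shen \cite{FHLS} recently
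obtained reflexive associated spaces by interpolation. We deduce both parts
of Theorem \ref{T:main} from the following more precise statement.

\begin{thm}\label{T:sum}
Every shrinking Schauder frame for $X$ has a shrinking associated basis in
a space of the form $Z=X\oplus_2N$, where $N$ is a closed subspace of an
$\ell_2$-sum of finite dimensional spaces.
\end{thm}

The idea is to compare an arbitrary expansion $x=\sum a_ix_i$ with the
frame expansion of the same vector, and to measure only the difference of
their partial sums. For suitable intervals $I_k$ and equivalent norms
$\|\cdot\|_k$ on $X$, and when no $x_i$ is zero, the norm of $Z$ is
\begin{equation}\label{E:norm}
\Big\|\sum a_iz_i\Big\|^2=\|x\|^2+\sum_{k=1}^\infty\max_{n\in I_k}
\Big\|\sum_{i=1}^n a_ix_i-R_nx\Big\|_k^2,
\qquad x=\sum a_ix_i.
\end{equation}
The second term vanishes when $a_i=f_i(x)$. We may therefore use an
$\ell_2$-sum regardless of the geometry of $X$, and $Z$ is automatically
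reflexive when $X$ is. No estimate on trees or block sequences is needed.

Several ingredients have earlier sources. Norming a sequence through its
partial sums is due to Pe\l czy\'nski \cite{P}. Our choice of intervals and
the weights in $\|\cdot\|_k$ are adapted from \cite[Section 2]{BFL} and
\cite{BF}. Adding an $\ell_p$-sum of finite dimensional spaces to a space
in order to obtain a basis is a device of Johnson \cite{J} and of Johnson,
Rosenthal and Zippin \cite{JRZ}. What we add is the formula \eqref{E:norm},
which carries this out for a prescribed frame.

Section \ref{S:proof} contains the complete proofs of Theorems \ref{T:main}
and \ref{T:sum}, and uses none of the results cited above. Section
\ref{S:estimates} is a supplement, in which we recover the quantitative
theorems of \cite{BFL} from Theorem \ref{T:sum} and known facts about
finite dimensional decompositions.

\section{Shrinking frames and their associated spaces}\label{S:proof}

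Given a Schauder frame $(x_i,f_i)_{i=1}^\infty$ for $X$, we write
$F_n=\spn\{x_1,\dots,x_n\}$, $F_0=\{0\}$ and $C=\sup_n\|R_n\|$. Since
$R_n\to\Id$ pointwise, $1\leq C<\infty$. We begin by choosing the intervals
and norms that appear in \eqref{E:norm}.

\begin{lem}\label{L:blocks}
If the frame is shrinking, then there are integers $0=n_0<n_1<n_2<\cdots$
with $n_1=1$ such that the intervals $I_k=[n_k,n_{k+1})$ and the norms
$$\|x\|_k=\|x\|+2^k\max_{j\leq n_{k-1}}\|R_jx\|\qquad(k\geq1)$$
satisfy the following for all $n\in I_k$ and $x\in X$.
\begin{enumerate}
\item[(a)] $\|x-R_nx\|_k\leq\|x-R_nx\|+2^{-k}\|x\|$.
\item[(b)] $\|x-R_nx\|_k\leq2^{1-k}\|x\|$ if $x\in F_{n_{k-1}}$.
\item[(c)] $\|R_nx\|_k\leq(3C\,2^{k-\ell}+2^{-k})\|x\|_\ell$ if
$\ell\geq k$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $j$ and let $n\to\infty$. Then $\|(\Id-R_n)|_{F_j}\|\to0$ because $F_j$
is finite dimensional, and
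$\|R_j(\Id-R_n)\|\leq\sum_{i\leq j}\|x_i\|\,\|f_i\circ(\Id-R_n)\|\to0$
because the frame is shrinking. Both quantities vanish for $j=0$. Starting
from $n_0=0$ and $n_1=1$, we can thus choose $(n_k)$ so that
$$\|R_j(\Id-R_n)\|\leq4^{-k}\quad\text{and}\quad
\|(\Id-R_n)|_{F_j}\|\leq2^{-k}\qquad(j\leq n_{k-1},\ n\geq n_k).$$
This gives (a) and (b). For (c), if $j\leq n_{k-1}$ then
$$2^k\|R_jR_nx\|\leq2^k\|R_jx\|+2^{-k}\|x\|
\leq(2^{k-\ell}+2^{-k})\|x\|_\ell,$$
so it suffices to show that $\|R_nx\|\leq2C\,2^{k-\ell}\|x\|_\ell$. If
$\ell\leq k+1$, this follows from $\|R_n\|\leq C$. If $\ell\geq k+2$, then
$n\leq n_{\ell-1}$ and hence $\|R_nx\|\leq2^{-\ell}\|x\|_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sum}]
We assume until the last paragraph that no $x_i$ is zero.

\smallskip\noindent{\em The space.}
Let $Y$ consist of the sequences $u=(u_n)_{n=1}^\infty$ with $u_n\in F_n$
and
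$$\|u\|_Y=\Big(\sum_{k=1}^\infty\max_{n\in I_k}\|u_n\|_k^2\Big)^{1/2}
<\infty.$$
This is an $\ell_2$-sum of finite dimensional spaces. With the convention
$u_0=0$, let $N$ be the closed subspace of those $u\in Y$ for which
$u_n-u_{n-1}$ is a multiple of $x_n$ for every $n$. Let $Z=X\oplus_2N$, and
define bounded operators from $Z$ to $X$ by
$$Sz=x\quad\text{and}\quad S_nz=R_nx+u_n\qquad\text{for }z=(x,u)\in Z.$$
The equation $S_nz-S_{n-1}z=z_n^*(z)x_n$ defines a functional
$z_n^*\in Z^*$, and then $S_nz=\sum_{i\leq n}z_i^*(z)x_i$. Finally, put
$$z_i=\big(x_i,\ (\mathbf 1_{n\geq i}\,x_i-R_nx_i)_{n=1}^\infty\big).$$
Lemma \ref{L:blocks}(b) applies to $x_i$ for all large $k$, so $z_i\in Z$.
As $S_nz_i=\mathbf 1_{n\geq i}\,x_i$, the system $(z_i,z_i^*)$ is
biorthogonal.

\smallskip\noindent{\em The sequence $(z_i)$ is an associated basis.}
Let $z=(x,u)\in Z$. For $m\in\N$, let $\ell$ be the index with
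$m\in I_\ell$, and write $s=S_mz\in F_m$ and $y=x-s$. Since
$y=(x-R_mx)-u_m$, Lemma \ref{L:blocks}(a) gives
$\|y\|_\ell\leq\|x-R_mx\|+2^{-\ell}\|x\|+\|u_m\|_\ell$. Hence
\begin{equation}\label{E:y}
\|y\|_\ell\leq(C+3)\|z\|,\qquad\text{and}\qquad
\|y\|_\ell\to0\ \text{ as }m\to\infty.
\end{equation}
By the definition of the $z_i$, we have
$\sum_{i\leq m}z_i^*(z)z_i=\big(s,(S_{\min(m,n)}z-R_ns)_n\big)$. Thus
$$z-\sum_{i\leq m}z_i^*(z)z_i=(y,v),\qquad\text{where}\quad
v_n=\begin{cases}-R_ny&\text{if }n\leq m,\\
u_n-(s-R_ns)&\text{if }n>m,\end{cases}$$
and so
$$\|v\|_Y\leq\sum_{k\leq\ell}\max_{n\in I_k}\|R_ny\|_k
+\Big(\sum_{k\geq\ell}\max_{n\in I_k}\|u_n\|_k^2\Big)^{1/2}
+\sum_{k\geq\ell}\max_{n\in I_k}\|s-R_ns\|_k.$$
The first sum is at most $(6C+1)\|y\|_\ell$ by Lemma \ref{L:blocks}(c). The
second is a tail of a convergent series. In the third, the terms with
$k\geq\ell+2$ add up to at most $2^{-\ell}\|s\|$ by Lemma
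\ref{L:blocks}(b). By Lemma \ref{L:blocks}(a) and $s=x-y$, each of the two
remaining terms is at most
$$\sup_{n\geq n_\ell}\|x-R_nx\|+(1+C)\|y\|+2^{-\ell}\|s\|.$$
By \eqref{E:y}, all of these bounds tend to $0$ as $m\to\infty$. Therefore
$z=\sum z_i^*(z)z_i$, and $(z_i)$ is a basis of $Z$. It is associated to
the frame, with the operators $S$ and $Tx=(x,0)$, because $Sz_i=x_i$ and
$z_i^*(x,0)=f_i(x)$.

\smallskip\noindent{\em The basis is shrinking.}
We must show that the closed span $H$ of $(z_i^*)$ is all of $Z^*$. Let
$x^*\in X^*$. For every $m$ we have
$x^*\circ S_m=\sum_{i\leq m}x^*(x_i)z_i^*\in H$. With the notation above
and $j=n_{\ell-1}$, \eqref{E:y} gives
\begin{align*}
|x^*(Sz-S_mz)|=|x^*(y)|
&\leq\|x^*\circ(\Id-R_j)\|\,\|y\|+\|x^*\|\,\|R_jy\|\\
&\leq\big(\|x^*\circ(\Id-R_j)\|+2^{-\ell}\|x^*\|\big)(C+3)\|z\|.
\end{align*}
Since the frame is shrinking, $x^*\circ S_m\to x^*\circ S$ in norm. Thus,
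for all $x^*\in X^*$ and $n\in\N$, the space $H$ contains the functionals
$$x^*\circ S:(x,u)\mapsto x^*(x)\quad\text{and}\quad
x^*\circ S_n-(R_n^*x^*)\circ S:(x,u)\mapsto x^*(u_n).$$
The same formulas define functionals on the $\ell_2$-sum $X\oplus_2Y$ which
span a dense subspace of its dual. By the Hahn--Banach theorem their
restrictions span a dense subspace of $Z^*$, so $H=Z^*$.

\smallskip\noindent{\em Zero vectors.}
In general, let $J=\{i:x_i=0\}$ and apply the above to the shrinking frame
$(x_i,f_i)_{i\notin J}$. Replace $N$ by $N\oplus_2\ell_2(J)$, and for
$i\in J$ let $z_i=2^{-i}(1+\|f_i\|)^{-1}e_i$, where $(e_i)$ is the unit
vector basis of $\ell_2(J)$. Then $(z_i)_{i=1}^\infty$ interlaces shrinking
bases of two complementary subspaces, so it is a shrinking basis. The
operator $S$ extends by zero, and $T$ remains bounded because
$\sum_{i\in J}\|f_i\|\,\|z_i\|\leq1$.
\end{proof}

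What remains of Theorem \ref{T:main} is standard (see \cite{CL,L}), and we
include the arguments.

\begin{proof}[Proof of Theorem \ref{T:main}]
(a) One direction is Theorem \ref{T:sum}. Conversely, let $(P_n)$ be the
partial sum projections of a shrinking associated basis. Then
$\Id-R_n=S(\Id-P_n)T$, so for every $x^*\in X^*$,
$$\|x^*\circ(\Id-R_n)\|\leq\|(S^*x^*)\circ(\Id-P_n)\|\,\|T\|\to0.$$

(b) Suppose that the frame is shrinking and boundedly complete. Given
$x^{**}\in X^{**}$, let $x=\sum x^{**}(f_i)x_i$. For every $x^*\in X^*$ we
have $x^*(x)=\lim_nx^{**}(R_n^*x^*)=x^{**}(x^*)$, so $X$ is reflexive. The
space $N$ in Theorem \ref{T:sum} is always reflexive, and hence the
associated space $X\oplus_2N$ is reflexive.

Conversely, let $Z$ be a reflexive associated space. Its coordinate
functionals separate the points of $Z^{**}=Z$, so its basis is shrinking,
and the frame is shrinking by (a). As $T$ embeds $X$ into $Z$, we have
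$X^{**}=X$, and bounded completeness reduces to the convergence of the
frame expansions.
\end{proof}

\section{Upper and lower block estimates}\label{S:estimates}

We write $\Sz(W)$ for the Szlenk index of a Banach space $W$. It does not
increase on passing to subspaces or quotients, and
$\Sz(V\oplus W)=\max\{\Sz(V),\Sz(W)\}$; see \cite[Proposition 1.3]{B}. It
is also standard that $\Sz(W)\geq\omega$ when $W$ is infinite dimensional,
with equality for $\ell_2$-sums of finite dimensional spaces. Since $N$ is
a subspace of such a sum and $N^*$ is a quotient of one, we obtain the
following.

\begin{cor}\label{C:Sz}
The space $Z$ of Theorem \ref{T:sum} satisfies $\Sz(Z)=\Sz(X)$. If $X$ is
reflexive, then also $\Sz(Z^*)=\Sz(X^*)$.
\end{cor}

To translate this into the estimates of \cite{BFL}, fix
$1\leq\alpha<\omega_1$. For $0<c<1$, let $(t_i)$ be the unit vector basis
of the Tsirelson space $T_{\alpha,c}$ (see \cite{OSZ2}). This basis is
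normalized, weakly null and $1$-unconditional. The norm of
$\sum a_it_{m_i}$, where $m_1<m_2<\cdots$, does not decrease when $c$ or
the indices $m_i$ are increased. We refer to this as {\em monotonicity}.

A finite dimensional decomposition (FDD) satisfies {\em subsequential
$(v_i)$-upper block estimates} if, with a uniform constant, each normalized
block sequence $(y_j)$ is dominated by $(v_{m_j})$, where $m_j$ is the
first index in the support of $y_j$. Reversing the domination defines
{\em lower} block estimates. A space satisfies {\em subsequential
$T_{\alpha,c}$-upper tree estimates} if, with a uniform constant, each
family of unit vectors $(w_{q_1,\dots,q_{2j}})_{j\in\N,\,q_1<\dots<q_{2j}}$
that is weakly null in the last index admits $q_1<q_2<\cdots$ such that
$(w_{q_1,\dots,q_{2j}})_j$ is dominated by $(t_{q_{2j-1}})_j$. Below,
$(K_i)$ always denotes a strictly increasing sequence in $\N$. We use three
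known facts, none of which concerns frames.

\begin{prop}\label{P:known}
Let $W$ be a Banach space with a shrinking FDD $(E_i)$.
\begin{enumerate}
\item[(a)] {\rm\cite[Theorem 1.3]{FOSZ}} We have
$\Sz(W)\leq\omega^{\alpha\omega}$ if and only if $W$ satisfies
subsequential $T_{\alpha,c}$-upper tree estimates for some $c$.
\item[(b)] {\rm\cite[Proposition 2.6 and the remark after it]{FOSZ}} If $W$
satisfies these tree estimates, then there are a blocking $(G_i)$ of
$(E_i)$, a sequence $(K_i)$ and $D<\infty$ with the following property.
Whenever $1\leq r_0<r_1<\cdots$ and $y_j$ is a unit vector in
$\bigoplus_{r_{j-1}<i<r_j}G_i$, the sequence $(y_j)$ is $D$-dominated by
$(t_{K_{r_{j-1}}})$.
\item[(c)] {\rm\cite[Proposition 2.14]{OSZ1}} For any $c$ and $(K_i)$, the
FDD $(E_i)$ satisfies subsequential $(t^*_{K_i})$-lower block estimates if
and only if $(E_i^*)$ satisfies subsequential $(t_{K_i})$-upper block
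estimates in $W^*$.
\end{enumerate}
\end{prop}

\begin{lem}\label{L:FDD}
Let $W$ have a shrinking FDD. Then $\Sz(W)\leq\omega^{\alpha\omega}$ if and
only if some blocking of the FDD satisfies subsequential $(t_{K_i})$-upper
block estimates for some $c$ and $(K_i)$.
\end{lem}

\begin{proof}
Suppose that $\Sz(W)\leq\omega^{\alpha\omega}$, and take $c$, $(G_i)$,
$(K_i)$ and $D$ from Proposition \ref{P:known}(a) and (b). Let $(y_j)$ be a
normalized block sequence of $(G_i)$ whose supports begin at $(m_j)$. For
$j\geq2$, the support of $y_j$ lies in $(m_{j-1},m_{j+1})$. Hence
Proposition \ref{P:known}(b) applies to both $(y_{2j})_{j\geq1}$ and
$(y_{2j+1})_{j\geq1}$. By monotonicity and unconditionality, $(y_j)$ is
$(2D+1)$-dominated by $(t_{K_{m_j}})$.

Conversely, suppose that a blocking satisfies the upper block estimates,
and consider a weakly null family as above. We construct a normalized block
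sequence $(y_j)$ recursively. Choose $m_j$ beyond the supports of
$y_1,\dots,y_{j-1}$, and then $q_{2j-1}\geq K_{m_j}$ beyond the preceding
$q$'s. For large enough $q_{2j}$, the vector $w_{q_1,\dots,q_{2j}}$ is
within $2^{-j}$ of a finitely supported unit vector $y_j$, whose support we
may take to begin exactly at $m_j$. The resulting branch is dominated by
$(t_{q_{2j-1}})$ with a uniform constant, and Proposition \ref{P:known}(a)
applies.
\end{proof}

The next theorem gives the assertions about frames in \cite[Theorems 1.6
and 1.7]{BFL}. Each of those theorems also lists a tree condition on $X$
alone, whose equivalence with the Szlenk bound is quoted there from
\cite{OSZ2}.

\begin{thm}
Suppose that $X$ is given with a shrinking Schauder frame.
\begin{enumerate}
\item[(a)] We have $\Sz(X)\leq\omega^{\alpha\omega}$ if and only if, for
some $c$ and $(K_i)$, a blocking of some associated basis satisfies
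subsequential $(t_{K_i})$-upper block estimates.
\item[(b)] Let the frame also be boundedly complete. Then
$\max\{\Sz(X),\Sz(X^*)\}\leq\omega^{\alpha\omega}$ if and only if, for some
$c$ and $(K_i)$, a blocking of some associated basis satisfies
subsequential $(t_{K_i})$-upper and $(t^*_{K_i})$-lower block estimates.
\end{enumerate}
\end{thm}

\begin{proof}
Assume the Szlenk bounds, and take $Z$ from Theorem \ref{T:sum}. By
Corollary \ref{C:Sz} and Lemma \ref{L:FDD}, its basis has a blocking
$(G_i)$ with upper estimates for some $c$ and $(K_i)$, as required in (a).
In (b), $Z$ is reflexive, so Lemma \ref{L:FDD} also applies to the FDD
$(G_i^*)$ of $Z^*$. It yields a blocking
$H_i=\bigoplus_{j_i\leq j<j_{i+1}}G_j$ such that $(H_i^*)$ has upper
estimates for some $c'$ and $(K_i')$. By monotonicity, both $(H_i)$ and
$(H_i^*)$ have upper estimates for the parameters $\max\{c,c'\}$ and
$(\max\{K_{j_{i+1}},K_i'\})_i$. Proposition \ref{P:known}(c) gives the
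lower estimates for $(H_i)$.

Conversely, let $Z$ be an associated space with the stated estimates. Its
FDD is shrinking because $(t_i)$ is weakly null. Lemma \ref{L:FDD} gives
$\Sz(Z)\leq\omega^{\alpha\omega}$. In case (b), together with Proposition
\ref{P:known}(c), it also gives $\Sz(Z^*)\leq\omega^{\alpha\omega}$.
Finally, $T$ embeds $X$ into $Z$, and $S^*$ embeds $X^*$ into $Z^*$.
\end{proof}

\end{document}
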